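\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CD}{\mathcal{D}}
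\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{Sharp position estimates for embedded spheres of Willmore type under an arbitrary energy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study small embedded spheres in a Riemannian 3-manifold that are critical for the Willmore functional at fixed area. Under an arbitrary bound for the energy, we show that the gradient of the scalar curvature at the center of mass is at most a constant times the area. Metzger proved this for energies close to $4\pi$. We also compute the leading coefficient. Examples show that the rate is optimal, that the spheres need not become round, and that neither the energy bound nor the restriction on the genus can be dropped.
\end{abstract}

\section{Introduction}

Throughout, $(M,g)$ is a smooth Riemannian 3-manifold of bounded geometry. By this we mean that it is complete, that its injectivity radius is positive, and that the curvature tensor and each of its covariant derivatives are bounded. A closed surface $\Sigma\subset M$ with unit normal $\nu$, second fundamental form $A$ and mean curvature $H=\tr A$ has Willmore energy
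\[
\CW(\Sigma)=\frac14\int_\Sigma H^2\dmu .
\]
It is \emph{of Willmore type} if, for some $\lambda\in\R$, it solves the Euler--Lagrange equation of the area constrained problem,
\begin{equation}\label{EL}
\Delta H+H|\Ao|^2+H\Ric(\nu,\nu)+\lambda H=0 .
\end{equation}
Here $\Ao$ is the trace free part of $A$. We write $R=R(\Sigma)=(|\Sigma|/4\pi)^{1/2}$ for the area radius.

Small surfaces of Willmore type have been obtained by minimization \cite{LM13}, and by perturbation near non-degenerate critical points of the scalar curvature $\Sc$ \cite{IMM,LMS}. Their location is restricted as follows.

\begin{theorem}\label{thm:known}
If a sequence of embedded spheres of Willmore type with bounded energy converges to a point $\bar p\in M$, then $\nabla\Sc(\bar p)=0$.
\end{theorem}

This is due to Lamm and Metzger \cite{LM10,LM13} for energies close to $4\pi$, to Laurain and Mondino \cite{LaMo} for energies bounded by a constant less than $8\pi$, and to Huang \cite{Hu} in general.

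For small energy much more is known. Following Metzger \cite{Me}, we call a minimum point of $p\mapsto\int_\Sigma\dist(p,\cdot)^2\dmu$ a \emph{center of mass} of $\Sigma$. Theorems~1.4 and~7.1 of \cite{Me} give:

\begin{theorem}\label{thm:metzger}
There are $a_0,C>0$ such that every surface of Willmore type with $|\Sigma|\le a_0$ and $\CW(\Sigma)<4\pi+a_0$ encloses its center of mass $p_0$, and $|\nabla\Sc(p_0)|\le C|\Sigma|$.
\end{theorem}

The proof uses that $\Sigma$ is close to a single round sphere. By \cite{LaMo}, this remains true for spheres under any energy bound below $8\pi$. We will see that it fails for larger bounds. Our main result is that the position estimate nevertheless holds at every energy level.

\begin{theorem}\label{thm:main}
For every $\Lambda<\infty$ there are $a_0,C>0$, depending only on $(M,g)$ and $\Lambda$, such that the following holds. If $\Sigma\subset M$ is an embedded sphere of Willmore type with $|\Sigma|\le a_0$ and $\CW(\Sigma)\le\Lambda$, and $p_0$ is a center of mass of $\Sigma$, then
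\[
|\nabla\Sc(p_0)|\le C|\Sigma|
\qquad\text{and}\qquad
\int_\Sigma|\Ao|\dmu\le C|\Sigma|^{3/2}.
\]
\end{theorem}

The estimate can be sharpened to an asymptotic identity. Put
\[
S=\Ric-\tfrac13\Sc g,\qquad \Psi=\tfrac1{10}\Delta\Sc+\tfrac2{15}|S|^2 .
\]

\begin{theorem}\label{thm:expansion}
Let $\Sigma_k$ be embedded spheres of Willmore type with bounded energy, area radii $R_k\to0$ and centers of mass $p_k$. Identify $T_{p_k}M$ isometrically with $\R^3$. Along a subsequence, $R_k^{-1}\exp_{p_k}^{-1}(\Sigma_k)$ converges in the sense of varifolds to a finite sum of round spheres $\partial B_{r_i}(c_i)$, with $\sum r_i^2=1$ and $\sum r_i^2c_i=0$, and for every $b\in\R^3$
\begin{equation}\label{expansion}
\nabla_b\Sc(p_k)=-R_k^2\sum_i\Big(r_i^4\,\nabla_b\Psi+\tfrac12r_i^2\,\nabla^3\Sc(b,c_i,c_i)\Big)(p_k)+o(R_k^2).
\end{equation}
\end{theorem}

If the limit is one sphere, as in Theorem~\ref{thm:metzger}, this says that $\nabla(\Sc+R^2\Psi)(p_0)=o(R^2)$. The function $\Psi$ also occurs in the expansion of the Hawking mass by Mondino and Templeton-Browne \cite{MT}. Since \eqref{expansion} contains third derivatives of the curvature, we use a stronger notion of bounded geometry than \cite{Me}.

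When $\Sc$ is a Morse function, the surfaces in Theorem~\ref{thm:metzger} enclose a critical point \cite[Corollary~1.5]{Me}. At higher energy the convex hull takes the place of the enclosed region.

\begin{corollary}\label{cor}
Let $M$ be compact and let $\Sc$ be a Morse function. After adjusting $a_0$ and $C$, for every $\Sigma$ as in Theorem~\ref{thm:main} the convex hull of $\Sigma$ in normal coordinates at $p_0$ contains exactly one critical point $\bar p$ of $\Sc$, and $\dist(p_0,\bar p)\le C|\Sigma|$.
\end{corollary}

The next theorem shows in which sense these statements are optimal.

\begin{theorem}\label{thm:examples}
Each of the following occurs for some metric $e^{2u}g^E$ on $\R^3$, where $g^E$ is the Euclidean metric and $u\in C_c^\infty(\R^3)$, and some sequence $\Sigma_k$ of embedded surfaces of Willmore type that converge to the origin with $|\Sigma_k|\to0$. Below, $c$ is a positive constant.
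\begin{enumerate}
\item[(i)] The $\Sigma_k$ are spheres, $\CW(\Sigma_k)\to4\pi$, and $|\nabla\Sc|\ge c|\Sigma_k|$ on the whole enclosed region.
\item[(ii)] The $\Sigma_k$ are tori, $\CW(\Sigma_k)\to2\pi^2$, and $\nabla\Sc(0)\ne0$.
\item[(iii)] The $\Sigma_k$ are spheres, $\CW(\Sigma_k)\to8\pi$, the origin is a non-degenerate critical point of $\Sc$, and $|\nabla\Sc|\ge c|\Sigma_k|^{1/2}$ on the whole enclosed region. The rescaled limit consists of two spheres.
\item[(iv)] The $\Sigma_k$ are spheres of unbounded energy, and their centers of mass satisfy $|\nabla\Sc(p_k)|/|\Sigma_k|\to\infty$.
\end{enumerate}
\end{theorem}

By (iii), for $\Lambda>8\pi$ the center of mass in Theorem~\ref{thm:main} cannot be replaced by an enclosed point. This example also confirms the expectation in \cite{LaMo} that $8\pi$ is the threshold for roundness. We do not treat spheres with self-intersections.

The main work is a weighted estimate for $\Ao$ that holds across all necks of $\Sigma$. It relies on the fluxes that belong to the conformal invariance of the Willmore functional, known as residues from \cite{KS,Ri08,Be}. Li and Yin \cite{LY} use these to prove decay on necks of Euclidean Willmore surfaces. The qualitative decomposition into round spheres by means of Bryant's theorem appears in \cite{Hu}; we prove the version that we need.

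Section~\ref{sec:prelim} introduces almost conformal coordinates and lists the results that we quote. Section~\ref{sec:id} bounds the moments of the normal and the fluxes in terms of $\int|\Ao|$. Blow-up limits are studied in section~\ref{sec:blow}, and section~\ref{sec:curv} contains the estimate and the expansion of $\Ao$. Theorems~\ref{thm:main} and~\ref{thm:expansion} are proved in section~\ref{sec:pos}, the corollary in section~\ref{sec:cor}, and Theorem~\ref{thm:examples} in section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}

In sections \ref{sec:prelim}--\ref{sec:cor}, $\Sigma$ is an embedded sphere of Willmore type with $\CW(\Sigma)\le\Lambda$ and small area, and $p_0$ is a center of mass. Constants depend only on $(M,g)$, on $\Lambda$ and on the number of derivatives involved.

Let $G=\Ric-\frac12\Sc g$. The Gauss equation and the Gauss--Bonnet theorem give $\CW=4\pi+\frac12\int|\Ao|^2+\int G(\nu,\nu)$. In particular $\int|A|^2\le C$. Equation \eqref{EL} says that $\Sigma$ is critical for $2\CW-\lambda|\Sigma|$, hence for $\CU+\CP$, where
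\[
\CU=\int_\Sigma|\Ao|^2\dmu,\qquad \CP=\int_\Sigma P(\nu,\nu)\dmu,\qquad
P=2G-\lambda g=2S-(\lambda+\tfrac13\Sc)g .
\]
By \cite[Lemmas 2.2 and 3.1]{Me}, we have $\dist(p_0,\Sigma)\le\diam\Sigma\le CR$ and $\int_\Sigma\exp_{p_0}^{-1}\dmu=0$.

\subsection{Almost conformal coordinates}

Let $L=\Ric-\frac14\Sc g$ be the Schouten tensor. In dimension three, the metric in normal coordinates $y$ at a point $p$ is
\[
g^E-\tfrac13\big(|y|^2L+L(y,y)g^E-Ly\otimes y-y\otimes Ly\big)+O(|y|^3),
\]
with $L$ evaluated at $p$. Substitution shows that
\begin{equation}\label{chart}
\Phi_p(x)=\exp_p\big(x+\tfrac16|x|^2Lx-\tfrac13L(x,x)x\big)
\quad\text{satisfies}\quad
\Phi_p^*g=(1-L(x,x))g^E+O(|x|^3).
\end{equation}

We pull back $\Sigma$ and $R^{-2}g$ by $x\mapsto\Phi_{p_0}(Rx)$ and keep the names $\Sigma$ and $g$. Then $\Sigma$ has $g$-area $4\pi$ and lies in $\frac12\BB$ for a fixed ball $\BB\subset\R^3$, and
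\begin{equation}\label{metric}
g=(1-R^2L(x,x))g^E+O(R^3)\quad\text{in every }C^j(\BB).
\end{equation}
The symbols $\lambda,L,S,\Sc$ keep their unscaled meaning, and the last three are evaluated at $p_0$ unless stated otherwise. \emph{From now on $n,A,H,\mu$ denote the Euclidean normal, curvatures and measure of $\Sigma$, and $\nu,A_g,H_g,\mu_g$ denote those of $g$.}

Since $\Ao$ is only multiplied by a factor under a conformal change of metric, \eqref{metric} gives
\begin{equation}\label{compare}
|A_g-A|\le CR^2(1+|A|),\qquad |\Ao_g-\Ao|\le CR^2|\Ao|+CR^3(1+|A|).
\end{equation}
Thus $\int|A|^2\dmu\le C$. Simon's monotonicity formula \cite{Si} and the choice of $p_0$ yield
\begin{equation}\label{area}
\mu(\Sigma\cap B_t(x))\le Ct^2\quad\text{for all }x,t,\qquad \int_\Sigma x\dmu=O(R^2).
\end{equation}
Finally, with $\sigma=\lambda+\frac13\Sc(p_0)$,
\begin{equation}\label{Pexp}
P(\nu,\nu)\dmu_g=R^2\big(2S(n,n)-\sigma+R\,\omega(x,n)\big)\dmu,\qquad \|\omega\|_{C^j(\BB\times S^2)}\le C(1+|\lambda|).
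\end{equation}
This identity holds on every surface in $\BB$, with the same function $\omega$.

\subsection{Conformal immersions}\label{sec:quote}

We use the following Euclidean results. Here $D\subset\C$ is the unit disc, and $e^{2w}|dz|^2$ is the metric induced by a conformal immersion $f$ into $\R^3$.
\begin{enumerate}
\item[(A)] If $f$ is defined on $D$ and $\int|A|^2\dmu\le4\pi$, then $\|w\|_{L^\infty(\frac12D)}\le C(1+\|w\|_{L^1(D)})$. See \cite{MS} and \cite[Corollary 2.5]{KL}.
\item[(B)] Let $f$ be defined on $D\setminus\{0\}$, with finite area and $\int|A|^2\dmu<\infty$. Then there are an integer $j\ge1$ and $t_i\to0$ such that the maps $t_i^{-j}(f(t_iz)-f(t_i))$ converge locally uniformly on $\C\setminus\{0\}$. Up to a similarity of $\R^3=\C\times\R$, the limit is $(z^j,0)$. If $j=1$, then $f$ is of class $W^{2,2}$ and $w$ is bounded near $0$. See \cite[Theorem 3.1 and its proof]{KL}.
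\item[(C)] A conformal immersion of class $W^{2,2}$ with bounded $w$ is smooth if it is stationary for $\CW$ under all variations $f+tV$ with $V$ smooth \cite{Ri08,Ri14}.
\item[(D)] A smooth Willmore immersion of $S^2$ is totally umbilic, or becomes minimal after inversion about some point of its image \cite{Br}.
\item[(E)] A sequence of closed surfaces with bounded Willmore energy has a subsequence that avoids some fixed ball \cite[proof of Proposition 4.1]{KL}.
\end{enumerate}

\section{Geometric identities}\label{sec:id}

Put $I=\int_\Sigma|\Ao|\dmu$, so that $I\le C$. A \emph{conformal field} is a conformal Killing field of Euclidean $\R^3$. Such a field $X$ is a polynomial of degree at most two, and we write $\|X\|=\|X\|_{C^2(\BB)}$.

\subsection{Moments of the normal}

Let $Q$ be a constant trace free symmetric tensor on $\R^3$. Put $q=Q(n,n)$ and $h=\la x,n\ra$, and let $T$ denote tangential projection. From $dn=\Ao+\frac H2\id$ we compute
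\begin{align*}
\div(qx^T)&=2q-Hhq+HQ(n,x^T)+2\Ao(x^T,(Qn)^T),\\
\div(h(Qn)^T)&=-\tfrac32Hhq+\tfrac12HQ(n,x^T)+\Ao(x^T,(Qn)^T)+h\la\Ao,Q\ra,\\
\div((Qx)^T)&=-q-Hhq-HQ(n,x^T).
\end{align*}
For $V_Q=qx^T-h(Qn)^T+\frac12(Qx)^T$ the mean curvature therefore cancels:
\begin{equation}\label{div}
\tfrac32Q(n,n)=\div V_Q+h\la\Ao,Q\ra-\Ao(x^T,(Qn)^T).
\end{equation}

\begin{lemma}\label{lem:moments}
For $k=1,2,3$ we have
\begin{equation}\label{moments}
\Big|\int_\Sigma Q(n,n)\dmu\Big|+\Big|\int_\Sigma x_k\,Q(n,n)\dmu\Big|\le C|Q|\,I .
\end{equation}
If $\phi_t$ is the flow of a conformal field $X$ and $\chi\in C^\infty(\Sigma,[0,1])$, then
\begin{equation}\label{momentvar}
\Big|\frac{d}{dt}\Big|_{t=0}\int_{\phi_t(\Sigma)}(\chi\circ\phi_t^{-1})\,Q(n,n)\dmu\Big|\le C|Q|\,\|X\|\Big(I+\int_\Sigma|\nabla\chi|\dmu\Big).
\end{equation}
\end{lemma}

\begin{proof}
The first term in \eqref{moments} is bounded by integrating \eqref{div}. For the second, multiply \eqref{div} by $\la a,x\ra$, where $|a|=1$, and integrate by parts:
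\[
\int_\Sigma\tfrac52\la a,x\ra q-hQ(a,n)-\tfrac12\la a,n\ra Q(x,n)+\tfrac12Q(a,x)\dmu=O(|Q|I).
\]
Let $T_{kij}=\int x_k(n_in_j-\frac13\delta_{ij})\dmu$. If we express the left side through this tensor, the multiples of $\int Q(a,x)$ cancel. Choose $a=e_k$ and $Q_{ij}=T_{kij}$, and sum over $k$. With $t_j=\sum_kT_{kkj}$ we obtain
\[
\tfrac52|T|^2-|t|^2-\tfrac12\sum T_{kij}T_{ikj}=O(|T|I).
\]
Now $|t|^2$ is the inner product of $T$ with $\frac12(\delta_{ki}t_j+\delta_{kj}t_i)-\frac13t_k\delta_{ij}$, a tensor of squared norm $\frac53|t|^2$. Hence $|t|^2\le\frac53|T|^2$, and the left side is at least $\frac13|T|^2$. So $|T|\le CI$.

For \eqref{momentvar}, multiply \eqref{div} on $\phi_t(\Sigma)$ by $\chi\circ\phi_t^{-1}$, integrate by parts and pull back to $\Sigma$. As $\phi_t$ is conformal, the integrand is linear in $(\chi\Ao,\nabla\chi)$, with coefficients that are smooth functions of $(t,x,n)$. Differentiation in $t$ gives the claim.
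\end{proof}

\subsection{The fluxes}

For a vector field $V$ along $\Sigma$, let $\mathsf u(V)$ and $\mathsf p(V)$ be the first variations of the measures $|\Ao_g|^2\dmu_g$ and $P(\nu,\nu)\dmu_g$. Equation \eqref{EL} says that
\begin{equation}\label{crit}
\int_\Sigma\mathsf u(V)+\mathsf p(V)=0\quad\text{for all }V.
\end{equation}
In the next two formulas all quantities refer to $g$, and $\varphi=g(V,\nu)$. The usual variation formulas give
\[
\mathsf u(V)=\Big(-2\la\Ao_g,\nabla^2\varphi\ra-\varphi\big(H_g|\Ao_g|^2+2\la\Ao_g,\Ric_g\ra\big)+\div(|\Ao_g|^2V^T)\Big)\dmu_g .
\]
For $\chi\in C^\infty(\Sigma,[0,1])$ we define the \emph{flux}
\begin{equation}\label{flux}
\begin{split}
\CF_g(\chi,V)&=\int_\Sigma\chi\mathsf u(V)-\mathsf u(\chi V)\\
&=\int_\Sigma2\varphi\la\Ao_g,\nabla^2\chi\ra+4\Ao_g(\nabla\chi,\nabla\varphi)-|\Ao_g|^2g(\nabla\chi,V)\dmu_g .
\end{split}
\end{equation}
It involves only the support of $\nabla\chi$. It is conformally invariant, and in particular scale invariant, because the measure $|\Ao_g|^2\dmu_g$ is.

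If $X$ is a vector field on $\BB$, then $\mathsf u(X)$ is also the variation of $|\Ao_g|^2\dmu_g$ when $\Sigma$ is fixed and the metric moves in the direction $\mathcal L_Xg$. Only the $g$-trace free part $K_X$ of $\mathcal L_Xg$ contributes. The corresponding variation of the second fundamental form is bounded by $C(|A_g||K_X|+|\nabla K_X|)$. Hence
\begin{equation}\label{metricvar}
|\mathsf u(X)|\le C|\Ao_g|\big(|A_g||K_X|+|\nabla K_X|\big)\dmu_g .
\end{equation}

\begin{proposition}\label{prop:flux}
We have $|\sigma|\le C(R+I)$, and in particular $|\lambda|\le C$. For every conformal field $X$ and every $\chi\in C^\infty(\Sigma,[0,1])$,
\begin{equation}\label{fluxbound}
|\CF_g(\chi,X)|\le CR^2\|X\|\Big(R+I+\int_\Sigma|\nabla\chi|\dmu\Big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{metric} we have $\|K_X\|_{C^1}\le CR^3\|X\|$, so $\int|\mathsf u(X)|\le CR^3\|X\|$ by \eqref{metricvar}. For the dilation $X=x$, equations \eqref{crit} and \eqref{Pexp} give
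\[
4\int_\Sigma S(n,n)\dmu-2\sigma\mu(\Sigma)=O\big(R(1+|\sigma|)\big).
\]
Together with \eqref{moments} this bounds $\sigma$.

Since $\CP$ is of first order, $|\mathsf p(\chi X)-\chi\mathsf p(X)|\le CR^2|X||\nabla\chi|\dmu$. Thus \eqref{crit} with $V=\chi X$ gives
\[
\CF_g(\chi,X)=\int_\Sigma\chi\mathsf u(X)+\int_\Sigma\chi\mathsf p(X)+O\Big(R^2\|X\|\int_\Sigma|\nabla\chi|\dmu\Big).
\]
The second integral is estimated by \eqref{Pexp}, \eqref{momentvar} and the bound for $\sigma$.
\end{proof}

\section{Blow-up limits}\label{sec:blow}

\subsection{The curvature radius}

Let $d$ be the intrinsic distance on $\Sigma$ and let $\CD(x,t)$ be the intrinsic balls. Define
\[
\rho(x)=\min_{y\in\Sigma}\big(d(x,y)+|A(y)|^{-1}\big).
\]
This function is positive and $1$-Lipschitz, and $|A|\le\rho^{-1}$.

\begin{lemma}\label{lem:rho}
There is a uniform constant $\eps_0\in(0,4\pi]$ such that the following hold.
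\begin{enumerate}
\item[(i)] $\rho\le C$, and $|\nabla^jA|\le C\rho^{-1-j}$ for each $j$.
\item[(ii)] $\int_{\CD(x,\rho(x))}|A|^2\dmu\ge\eps_0$ for all $x\in\Sigma$.
\item[(iii)] There are distinct points $y_1,\dots,y_N\in\Sigma$, with $N\le C$, such that $\rho(x)\ge\min_i|x-y_i|$. Consequently $\mu\{\rho<t\}\le Ct^2$, and $\int\rho^{-s}\dmu\le C(s)$ for $0<s<2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $|A|\le2/\rho(x)$ on $\CD(x,\rho(x)/2)$. So a neighborhood of $x$ is a graph over a disc of radius $c\rho(x)$, and $\Sigma\subset\BB$ forces $\rho\le C$. After rescaling by $\rho(x)^{-1}$, the graph function is bounded in $C^2$. Then $H_g$ is bounded, and so is $\Delta_gH_g$, by \eqref{EL} and $|\lambda|\le C$. Interior estimates bound $H_g$ in $C^{1,\alpha}$, and then the graph function in $C^{3,\alpha}$. Iteration gives the claim.

(ii) Call $y$ a peak if $\rho(y)=|A(y)|^{-1}$. By (i), every peak satisfies $\int_{\CD(y,\rho(y)/4)}|A|^2\dmu\ge\eps_0$. A point $y$ at which the minimum defining $\rho(x)$ is attained is a peak, and $\rho(x)=d(x,y)+\rho(y)$. This proves (ii).

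(iii) Take a maximal family of peaks $y_i$ for which the balls $\CD(y_i,\rho(y_i)/4)$ are disjoint. It has at most $C$ members. For every peak $y$ there is an $i$ with
\[
4d(y,y_i)\le\rho(y)+\rho(y_i)\le2\rho(y)+d(y,y_i),
\]
so $d(y,y_i)\le\rho(y)$. With $y$ as in the proof of (ii), this gives $d(x,y_i)\le\rho(x)$. The remaining claims follow from \eqref{area}.
\end{proof}

\subsection{Compactness}

Let $\Sigma_k\subset\BB$ be a sequence of surfaces as above with $R_k\to0$. We pass to subsequences without further mention. Given $x_k\in\Sigma_k$, put $\rho_k=\rho(x_k)$ and $\hat\Sigma_k=\rho_k^{-1}(\Sigma_k-x_k)$. The curvature radius of $\hat\Sigma_k$ is $\hat\rho=\rho/\rho_k$.

\begin{lemma}\label{lem:compact}
There are conformal diffeomorphisms $f_k:S^2=\C\cup\{\infty\}\to\hat\Sigma_k$ with $f_k(0)=0$, and a finite set $Z\not\ni0$, such that $f_k$ converges smoothly on compact subsets of $S^2\setminus Z$ to a Willmore immersion $f$. The set $Z$ consists of the atoms of mass at least $\eps_0$ of the weak limit of $f_k^*(|A|^2\dmu)$. On compact subsets of $S^2\setminus Z$,
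\begin{equation}\label{almost}
\Delta H+H|\Ao|^2=O(R_k^2).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rho}(i), there are conformal embeddings $\psi_k:D\to\hat\Sigma_k$ with $\psi_k(0)=0$ that converge smoothly to an immersion. By uniformization we can choose $f_k$ such that $f_k^{-1}\circ\psi_k$ is a holomorphic function on $D$ of the form $z+O(z^2)$. These functions are univalent, so by Koebe's theorem they converge to a univalent function. Thus $f_k$ converges smoothly to an immersion near $0$.

Write the induced metric as $e^{2w_k}g_{S^2}$. By the Gauss equation, $\Delta_{S^2}w_k$ is bounded in $L^1$. Since $w_k$ is bounded near $0$, it is bounded in $L^1(S^2)$. Define $Z$ as in the statement. By (A), $w_k$ is locally bounded on $S^2\setminus Z$. By Lemma~\ref{lem:rho}(ii), $\hat\rho$ is then locally bounded from below there, so all derivatives of $A$ are locally bounded. The equations for $\Delta w_k$ and $\Delta f_k$ now give smooth convergence.

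The rescaled ambient metrics are $g^E+O(R_k^2)$ in every $C^j$, and the rescaled multipliers are $O(R_k^2)$. Hence \eqref{EL} implies \eqref{almost}.
\end{proof}

Call $\chi\in C^\infty(S^2,[0,1])$ \emph{admissible} if it is locally constant near $Z$. For such $\chi$, formula \eqref{flux} with $g=g^E$ defines a flux $\CF_f(\chi,X)$ of the limit. It is the limit of the fluxes of $\hat\Sigma_k$ formed with $\chi\circ f_k^{-1}$.

\begin{lemma}\label{lem:round}
Suppose that $\CF_f(\chi,X)=0$ for all admissible $\chi$ and all conformal fields $X$. Then $f$ extends to a conformal diffeomorphism from $S^2$ onto a round sphere, or onto a plane together with $\infty$.
\end{lemma}

\begin{proof}
Let $\iota$ be the inversion in a ball that the $\hat\Sigma_k$ avoid, see (E). The embedded spheres $\iota(\hat\Sigma_k)$ are bounded and have bounded energy. Hence their areas and $\int|A|^2$ are bounded. So $\tilde f=\iota\circ f$ has finite area and finite $\int|A|^2$. Its fluxes vanish by conformal invariance.

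\emph{There are no branch points.} Apply (B) at a point of $Z$. As $\tilde f$ is a limit of embeddings, the map $(z^j,0)$ on $\{\frac12\le|z|\le2\}$ is a uniform limit of smooth embeddings. Take one of these close to the limit, and a round cylinder of radius close to $1$ about the vertical axis that is transverse to it. The preimage of the cylinder separates the two boundary circles of the annulus, so it contains a circle homotopic to the core. The image of this circle is a simple closed curve that winds $j$ times around the cylinder. Therefore $j=1$.

\emph{The singularities are removable.} Now $\tilde f\in W^{2,2}(S^2)$ has bounded $w$. For smooth $V:S^2\to\R^3$ the first variation satisfies
\[
|\delta\CW(V)|\le C\int_{S^2}(1+|\nabla^2\tilde f|)|\nabla^2V|+(1+|\nabla^2\tilde f|^2)|\nabla V|,
\]
and it is zero if $V$ vanishes near $Z$. Suppose that $V$ only vanishes on $Z$. Cutting $V$ off outside the $t$-neighborhood of $Z$ does not change $\delta\CW(V)$, and keeps $\|\nabla V\|_{L^\infty}+\|\nabla^2V\|_{L^2}$ bounded. Letting $t\to0$ gives $\delta\CW(V)=0$. If $V=\chi b$ with $\chi$ admissible and $b\in\R^3$, then Gauss--Bonnet gives $2\delta\CW(V)=-\CF_{\tilde f}(\chi,b)=0$. Every smooth $V$ is a sum of fields of these two kinds. By (C), $\tilde f$ is a smooth Willmore immersion of $S^2$.

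\emph{The limit is umbilic.} Suppose not, and let $p$ be the center of inversion given by (D). If two sheets of $\tilde f$ met transversally at $p$, they would do so along a curve, hence at parameters outside $Z$. This is impossible for a $C^1$ limit of embeddings. So all sheets through $p$ have a common normal $e$. The function $\la\tilde f-p,e\ra/|\tilde f-p|^2$ is therefore bounded. It is a coordinate of the minimal immersion, so it is harmonic on a punctured sphere, and thus constant. The minimal surface is then a plane, which is a contradiction.

Thus $\tilde f$ immerses $S^2$ into a round sphere, and is a diffeomorphism onto it.
\end{proof}

When the lemma applies, we call the sphere or plane $\Gamma$. We use $f$ to identify $S^2\setminus Z$ with the complement of a finite subset of $\Gamma$, which we again call $Z$.

\section{Expansion of the curvature}\label{sec:curv}

\subsection{The linearized equation}

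Fix a smooth $\zeta:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and vanishes on $[\frac12,\infty)$.

\begin{lemma}\label{lem:linear}
Let $\Gamma\subset\R^3$ be a round sphere or a plane, let $Z\subset\Gamma$ be finite, let $d_Z$ be the distance to $Z$, and let $F\in C^\infty(\Gamma)$. Suppose that a trace free symmetric tensor $\Theta$, a function $v$ and an $\R^3$-valued map $\xi$ are $C^1$ on $\Gamma\setminus Z$ and satisfy
\[
d\xi=\Theta+v\id,\qquad \Delta v=F\ \text{ weakly},\qquad |\Theta|+d_Z|\nabla v|\le Cd_Z^{-5/3}\ \text{ near }Z.
\]
Suppose also that for each $z\in Z$ and each affine function $\varphi$ on $\R^3$, with $\chi_t=\zeta(|x-z|/t)$,
\begin{equation}\label{linflux}
\lim_{t\to0}\int_\Gamma\la\Theta,\nabla^2(\chi_t\varphi)\ra\dmu=0 .
\end{equation}
Then $\Theta$ and $v$ extend smoothly to $\Gamma$, and $\div\Theta=dv$.
\end{lemma}

\begin{proof}
Integration gives $|v|\le Cd_Z^{-5/3}$ and $|\xi|\le Cd_Z^{-2/3}$ near $Z$. Hence $\xi\in W^{1,1}_{\rm loc}(\Gamma)$, and $d(\Theta+v\id)=0$ on all of $\Gamma$ in the sense of distributions. The tangential part of this equation is $\div\Theta=dv$.

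The distribution $\div\div\Theta-F$ is supported in $Z$. Near $z\in Z$, write a test function as $\varphi+\psi$, where $\varphi$ is affine and $\psi=O(|x-z|^2)$. The Hessians of $\chi_t\psi$ are bounded, and $\Theta$ is locally integrable. Together with \eqref{linflux}, this shows that the value of the distribution on $\chi_t(\varphi+\psi)$ tends to zero. This value does not depend on $t$, so the distribution vanishes. Thus $\Delta v=F$ on $\Gamma$, and $v$ is smooth. The divergence is elliptic on trace free symmetric tensors, so $\Theta$ is smooth as well.
\end{proof}

We note two facts about affine functions $\varphi$ on $\Gamma$. Each of them is the normal component of an affine conformal field: use translations and the dilation about the center for a sphere, and translations and rotations for a plane. Moreover $\nabla^2\varphi$ is pure trace, so
\begin{equation}\label{linflux2}
\la\Theta,\nabla^2(\chi\varphi)\ra=\varphi\la\Theta,\nabla^2\chi\ra+2\Theta(\nabla\chi,\nabla\varphi).
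\end{equation}

\subsection{A weighted estimate for $\Ao$}

\begin{proposition}\label{prop:weighted}
If $R$ is small enough, then
\[
m:=\max_\Sigma\rho^{5/3}\big(|\Ao|+\rho|\nabla H|\big)\le CR^2 .
\]
Consequently $I\le CR^2$, $\int|\Ao_g|\dmu_g\le CR^2$ and $|\sigma|\le CR$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:rho}(iii) gives $I\le Cm$. So the consequences follow from \eqref{compare} and Proposition~\ref{prop:flux}.

Suppose that there is a sequence with $R_k\to0$ and $m_k/R_k^2\to\infty$. Apply Lemma~\ref{lem:compact} at points $x_k$ where the maximum is attained, and put $a_k=m_k\rho_k^{-2/3}$. On $\hat\Sigma_k$ we have
\begin{equation}\label{weighted}
|\Ao|+\hat\rho|\nabla H|\le a_k\hat\rho^{-5/3},
\end{equation}
with equality at the origin, where $\hat\rho=1$. Lemma~\ref{lem:rho}(i) gives $\rho_k\le C$ and $a_k\le C$. Therefore
\[
R_k^2=o(a_k)\qquad\text{and}\qquad\rho_k\ge c\,m_k^{3/2}.
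\]

\emph{Step 1: the limit is umbilic.} Fix an admissible $\chi$ and a conformal field $\hat X$. On $\Sigma_k$ they correspond to a function with $\int|\nabla\chi|\dmu=O(\rho_k)$ and to the field $X(x)=\rho_k\hat X((x-x_k)/\rho_k)$. We have $\|X\|=O(\rho_k^{-1})$. By \eqref{fluxbound}, the flux is at most a constant times
\[
\frac{R_k^2(R_k+m_k+\rho_k)}{\rho_k}\le C\Big(\frac{R_k^3}{m_k^{3/2}}+\frac{R_k^2}{m_k^{1/2}}+R_k^2\Big)\longrightarrow0 .
\]
By Lemma~\ref{lem:round}, the limit is a sphere or plane $\Gamma$. Smooth convergence near the origin now gives $a_k\to0$. If $\hat X$ is affine, then $\|X\|=O(1)$, and we have the better bound
\begin{equation}\label{affine}
\CF_g(\chi,X)=O(R_k^2)=o(a_k).
\end{equation}

\emph{Step 2: linearization.} On $\hat\Sigma_k$ define
\begin{equation}\label{lindef}
\Theta_k=\frac{\Ao}{a_k},\qquad v_k=\frac{H-H(0)}{2a_k},\qquad \xi_k=\frac{n-n(0)-\frac12H(0)x}{a_k}.
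\end{equation}
Then $d\xi_k=\Theta_k+v_k\id$, and $\div\Theta_k=dv_k$ by the Codazzi equation. On compact subsets of $S^2\setminus Z$, \eqref{weighted} bounds $\Theta_k$ in $C^0$ and $v_k$ in $C^1$, and \eqref{almost} gives
\[
\Delta v_k=O(a_k+R_k^2/a_k)\to0 .
\]
Interior estimates bound first $v_k$ and then $\Theta_k$ in $C^{1,\alpha}$. Hence $(\Theta_k,v_k,\xi_k)$ converges in $C^1_{\rm loc}(\Gamma\setminus Z)$ to a limit $(\Theta,v,\xi)$ with $\Delta v=0$ and
\begin{equation}\label{nontrivial}
|\Theta(0)|+2|\nabla v(0)|=1 .
\end{equation}

Smooth convergence and the definition of $\rho$ give $\liminf\hat\rho\ge\min(d_Z,|A_\Gamma|^{-1})$. So \eqref{weighted} implies the growth condition of Lemma~\ref{lem:linear}. If $\Gamma$ is a plane, it also implies that $\Theta$ and $\nabla v$ tend to zero at infinity. Divide \eqref{affine} by $a_k$ and use \eqref{flux}, \eqref{compare} and \eqref{linflux2}. In the limit we find that the integral in \eqref{linflux} vanishes for all small $t$.

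By Lemma~\ref{lem:linear}, $v$ is harmonic on all of $\Gamma$, hence constant. Then $\div\Theta=0$, so $\Theta$ is the real part of a holomorphic quadratic differential. Such a differential is zero on a sphere, and it is zero on a plane if it decays at infinity. This contradicts \eqref{nontrivial}.
\end{proof}

\subsection{The leading term of $\Ao$}

\begin{proposition}\label{prop:limit}
Let $R_k\to0$. Along a subsequence, $\Sigma_k$ converges in the sense of varifolds to a finite sum of spheres $\Gamma_i=\partial B_{r_i}(c_i)$ with $\sum r_i^2=1$ and $\sum r_i^2c_i=0$. If $S$ denotes the limit of $S(p_k)$, then for every trace free symmetric $Q$
\begin{equation}\label{secondmoment}
R_k^{-2}\int_{\Sigma_k}Q(n,n)\dmu\longrightarrow-\frac{32\pi}{45}\la S,Q\ra\sum_ir_i^4 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: decomposition.} Suppose that $\rho(x_k)\ge c>0$. By \eqref{fluxbound}, the fluxes of the limit in Lemma~\ref{lem:compact} vanish. Undo the bounded rescaling and apply Lemma~\ref{lem:round}. This gives conformal parametrizations $f_k:S^2\to\Sigma_k$ with $f_k(0)=x_k$ that converge, off a finite set, to a diffeomorphism onto a round sphere.

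Suppose that we have found $j\ge0$ such sequences $f_k^i$, with singular sets $Z_i$ and limits $\Gamma_i$, and that they are disjoint in the following sense: for any compact sets $\Omega^i\subset S^2\setminus Z_i$, the images $f_k^i(\Omega^i)$ are pairwise disjoint for large $k$. Then $\sum r_i^2\le1$. Suppose that the inequality is strict. Choose compact exhaustions $\Omega_k^i$ of $S^2\setminus Z_i$ that grow so slowly that $\mu(f_k^i(\Omega_k^i))\to4\pi r_i^2$. By Lemma~\ref{lem:rho}(iii), there are points $x_k$ outside these images with $\rho(x_k)\ge c$. They give a further sequence $f_k^{j+1}$.

We claim that it is disjoint from each $f_k^i$. Otherwise the M\"obius maps $\tau_k=(f_k^i)^{-1}\circ f_k^{j+1}$ are uniformly bi-Lipschitz on a fixed disc, so they converge to a M\"obius map $\tau$. Then $f_k^i$ converges smoothly near $\tau(0)$, so $\tau(0)\notin Z_i$. It follows that $x_k=f_k^i(\tau_k(0))\in f_k^i(\Omega_k^i)$ for large $k$, which is a contradiction.

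Each sphere carries energy $4\pi$, so the construction stops. Then $\sum r_i^2=1$, which implies varifold convergence. The identity $\sum r_i^2c_i=0$ follows from \eqref{area}.

\emph{Step 2: the limit of $R^{-2}\Ao$.} Consider one of the spheres, of radius $r$, and orient $\Sigma_k$ so that $n$ converges to its outer normal. The Euclidean $L^2$-gradients of $\int|\Ao|^2$ and $\int S(n,n)$ are $-\Delta H-H|\Ao|^2$ and $2\la\Ao,S\ra-2HS(n,n)$. Use \eqref{metric}, the conformal invariance of $\CU$, \eqref{Pexp} and $\sigma=O(R)$. On compact subsets of $S^2\setminus Z_i$, equation \eqref{crit} then becomes
\[
\Delta H+H|\Ao|^2=4R_k^2\big(\la\Ao,S\ra-HS(n,n)\big)+o(R_k^2).
\]
Form the quantities \eqref{lindef} on $\Sigma_k-x_k$ with $a_k=R_k^2$. By Proposition~\ref{prop:weighted} they converge as before. The limit satisfies the growth condition of Lemma~\ref{lem:linear}, and $\Delta v=-\frac4rS(n,n)$. By \eqref{fluxbound}, the integral in \eqref{linflux} is $O(\int|\nabla\chi_t|\dmu)=O(t)$. So $\Theta$ and $v$ are smooth on the whole sphere.

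Let $S^\circ$ be the trace free part of the restriction of $S$ to the tangent planes. On the sphere,
\[
\Delta\big(S(n,n)\big)=-6r^{-2}S(n,n),\qquad \div S^\circ=-d\big(S(n,n)\big).
\]
Hence $v=\frac23rS(n,n)+\text{const}$ and $\Theta=-\frac23rS^\circ$. For a single sphere this agrees with \cite[Proposition 5.4]{Me}.

\emph{Step 3: integration.} The functions $R_k^{-2}|\Ao|\le C\rho^{-5/3}$ are bounded in $L^{11/10}$, hence uniformly integrable. By Step 1 we can therefore integrate \eqref{div}, divide by $R_k^2$ and pass to the limit. On $\Gamma_i$ we have $x=c_i+r_in$, and the terms containing $c_i$ are odd in $n$. So the limit in \eqref{secondmoment} is $-\frac49\sum r_i^2\int_{\Gamma_i}\la S^\circ,Q\ra\dmu$. Finally,
\[
\la S^\circ,Q\ra=\la S,Q\ra-2\la Sn,Qn\ra+\tfrac12S(n,n)Q(n,n)
\]
has mean value $(1-\frac23+\frac1{15})\la S,Q\ra=\frac25\la S,Q\ra$.
\end{proof}

\section{The position estimates}\label{sec:pos}

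\subsection{Almost conformal variations}

The necks of $\Sigma$ may carry a definite amount of $\int|\Ao|^2$. For a field with $K_X=O(R^3)$, inequality \eqref{metricvar} therefore gives only an error $O(R^3)$, which is too large. We gain two orders by correcting the field near the necks.

\begin{lemma}\label{lem:correct}
If $X$ is a smooth vector field on $\BB$ with $\|K_X\|_{C^1}\le CR^3$, then $|\int_\Sigma\mathsf p(X)|\le CR^5$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_N$ be as in Lemma~\ref{lem:rho}(iii). Starting from $Y_0=0$, we construct fields $Y_j$ with $\|Y_j\|_{C^2}\le CR^3$ such that $K_{X+Y_j}$ vanishes at $y_1,\dots,y_j$. Let $d_j=\min(1,\min_{i<j}|y_i-y_j|)$, and let $K$ be the endomorphism that $g$ associates with $K_{X+Y_{j-1}}(y_j)$. The $C^1$ bound gives $|K|\le CR^3d_j$. Hence
\[
Y_j=Y_{j-1}-\tfrac12\zeta(|x-y_j|/d_j)\,K(x-y_j)
\]
has the required properties. The constants remain uniform because $N\le C$.

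For $Y=Y_N$ we have $|K_{X+Y}|\le CR^3\rho$ on $\Sigma$, while $|A_g|\le C/\rho$. By \eqref{metricvar} and Proposition~\ref{prop:weighted},
\[
\int_\Sigma|\mathsf u(X+Y)|\le CR^3\int_\Sigma|\Ao_g|\dmu_g\le CR^5 .
\]
Also $\int|\mathsf p(Y)|\le CR^2\|Y\|_{C^1}\le CR^5$ by \eqref{Pexp}. Now apply \eqref{crit} to $X+Y$.
\end{proof}

\subsection{Moving the center}

As in the constructions of \cite{Ye,IMM}, we move the base point of the chart. Let $p(t)=\exp_{p_0}(tb)$ with $|b|=1$, and form $\Phi_{p(t)}$ with a parallel frame. Keep $\lambda$, $R$ and the coordinate surface $\Sigma\subset\BB$ fixed, and put $\CP(t)=\CP(\Phi_{p(t)}(R\Sigma))$. A dot denotes the derivative at $t=0$.

Let $X$ be the velocity field of the maps $x\mapsto R^{-1}\Phi_{p_0}^{-1}\Phi_{p(t)}(Rx)$. Then $\mathcal L_Xg$ is the $t$-derivative of the metric \eqref{metric} based at $p(t)$, that is
\[
\mathcal L_Xg=-R^2(\nabla_bL)(x,x)g^E+O(R^3)\quad\text{in }C^1(\BB).
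\]
So Lemma~\ref{lem:correct} applies and gives
\begin{equation}\label{Pdot}
\dot\CP=O(R^5).
\end{equation}

Next we expand $\CP(t)$. In the unscaled chart \eqref{chart}, the area element is $(1-L(x,x)+O(|x|^3))\dmu$. Write a parallel field along the ray $s\mapsto sx$ as $(1-s^2L(x,x))^{-1/2}w(s)$. The formula for the connection of a conformal metric gives
\[
w'=s\big(L(x,w)x-\la x,w\ra Lx\big)+O(|x|^3|w|).
\]
Hence the parallel transport of $\nu$ from $x$ to the origin is
\[
n+\tfrac12\big(\la x,n\ra Lx-L(x,n)x\big)+O(|x|^3).
\]
Taylor's formula for $P$ along the ray now yields $\CP(t)=R^2I_0+R^3I_1+R^4I_2+O(R^5)$, where
\begin{gather*}
I_0=\int_\Sigma P(n,n)\dmu,\qquad I_1=\int_\Sigma(\nabla_xP)(n,n)\dmu,\\
I_2=\int_\Sigma\tfrac12(\nabla^2_{x,x}P)(n,n)-L(x,x)P(n,n)+\la x,n\ra P(n,Lx)-L(x,n)P(n,x)\dmu .
\end{gather*}
Here all tensors are unscaled and evaluated at $p(t)$. The expansion can be differentiated in $t$, because it is the Taylor expansion in $x$ of a density that is smooth in $(t,x,n)$ with uniform bounds.

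Recall that $\nabla P=2\nabla S-\frac13\nabla\Sc\otimes g$. By \eqref{area}, \eqref{moments} and Proposition~\ref{prop:weighted}, we have $\dot I_1=O(R^2)$. So \eqref{Pdot} becomes
\begin{equation}\label{balance}
\tfrac13\mu(\Sigma)\,\nabla_b\Sc(p_0)=2\int_\Sigma(\nabla_bS)(n,n)\dmu+R^2\dot I_2+O(R^3).
\end{equation}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:expansion}}

The integral in \eqref{balance} is $O(R^2)$ by \eqref{moments} and Proposition~\ref{prop:weighted}. Moreover $\dot I_2$ is bounded and $\mu(\Sigma)=4\pi+O(R^2)$. Hence $|\nabla\Sc(p_0)|\le CR^2$. The bound for $\int|\Ao|$ in Theorem~\ref{thm:main} is the one from Proposition~\ref{prop:weighted}, scaled back. This proves Theorem~\ref{thm:main}.

For Theorem~\ref{thm:expansion}, take the subsequence from Proposition~\ref{prop:limit}. Our rescaled chart differs from rescaled normal coordinates by $O(R^2)$, so the varifold limit is the same in both. Up to an error $o(1)$, we may compute $\dot I_2$ on the spheres $\Gamma_i$.

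On $\partial B_r(c)$ substitute $x=c+rn$. Odd moments of $n$ vanish, the mean of $n_in_j$ is $\frac13\delta_{ij}$, and the mean of $n_in_jn_kn_l$ is $\frac1{15}(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$. Since $\div P=0$, the integrand of $I_2$ has mean
\[
\tfrac16\nabla^2_{c,c}\tr P-\tfrac13L(c,c)\tr P+r^2\big(\tfrac1{30}\Delta\tr P+\tfrac1{15}\la P,L\ra-\tfrac2{15}\tr L\tr P\big).
\]
With $\tr P=-(\Sc+3\lambda)$ and $L=S+\frac1{12}\Sc g$, this equals
\[
-\tfrac16\nabla^2\Sc(c,c)+r^2\big(\tfrac2{15}|S|^2-\tfrac1{30}\Delta\Sc\big)+(\Sc+3\lambda)\big(\tfrac13L(c,c)+\tfrac1{36}r^2\Sc\big).
\]
The $t$-derivative of the last product tends to zero, because $\sigma\to0$ and $\nabla\Sc(p_k)\to0$. Insert this into \eqref{balance}, together with \eqref{secondmoment} for $Q=2\nabla_bS$. The result is
\[
\frac{\nabla_b\Sc(p_k)}{3R_k^2}=\sum_i\Big(-\tfrac16r_i^2\nabla^3\Sc(b,c_i,c_i)+r_i^4\nabla_b\big[(\tfrac2{15}-\tfrac8{45})|S|^2-\tfrac1{30}\Delta\Sc\big]\Big)+o(1),
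\]
which is \eqref{expansion}. \qed

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

A Morse function on a compact manifold has finitely many critical points, and the length of its gradient is at least a constant times the distance to them. So Theorem~\ref{thm:main} gives a critical point $\bar p$ with $\dist(p_0,\bar p)\le CR^2$. The convex hull of $\Sigma$ lies within distance $CR$ of $p_0$, so for small $a_0$ it contains no other critical point.

Suppose that $\bar p$ lies outside the convex hull along a sequence with $R_k\to0$. In rescaled normal coordinates, $\bar p$ tends to the origin. So the limit spheres of Theorem~\ref{thm:expansion} lie in a half space $\{\la x,e\ra\ge0\}$ with $|e|=1$. Then $\la c_i,e\ra\ge r_i>0$ for all $i$, which contradicts $\sum r_i^2c_i=0$. \qed

\section{Proof of Theorem \ref{thm:examples}}\label{sec:ex}

We use cylindrical coordinates $r=(x_1^2+x_2^2)^{1/2}$ and $z=x_3$. For $g=e^{2u}g^E$ we have
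\begin{equation}\label{conf}
\CW_g(\Sigma)=\frac14\int_\Sigma(H+2\partial_nu)^2\dmu,\qquad \Sc=-e^{-2u}(4\Delta u+2|\nabla u|^2).
\end{equation}
In parts (i)--(iii), $u$ is a rotationally symmetric polynomial near the origin and is cut off further out. We construct surfaces of unit size for the metric $e^{2u_\eps}g^E$, where $u_\eps(x)=u(\eps x)$, and then multiply them by $\eps$.

\subsection{Parts (i) and (ii)}

We use a rotationally symmetric version of the reduction in \cite{IMM,IMMtori}. Let $T$ be the unit sphere or the Clifford torus $(r-\sqrt2)^2+z^2=1$. In both cases the rotationally symmetric kernel of the Hessian $\mathcal J$ of $\CW$ is spanned by $n_3$ and $\la x,n\ra$; for the torus see \cite{We}. On symmetric functions $w\in C^{4,\alpha}(T)$ orthogonal to $n_3$, consider the operator
\[
(w,\lambda,\gamma)\mapsto\Big(\mathcal Jw-\tfrac\lambda2H-\gamma n_3,\ \int_THw\dmu\Big),
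\]
with values in the symmetric $C^{0,\alpha}$ functions times $\R$. It has index zero. It is also injective. Indeed, $\int Hn_3=0$ and $\int H\la x,n\ra=2|T|$. So for an element of the kernel, pairing with $n_3$ gives $\gamma=0$, pairing with $\la x,n\ra$ gives $\lambda=0$, and then $w=0$.

Let $u=O(|x|^d)$ with $d\geq1$, and let $t$ range in a compact interval. The implicit function theorem gives normal graphs $T_{t,\eps}$ of size $O(\eps^d)$ over $T+te_3$, smooth in $(t,\eps)$, with two properties in the metric $e^{2u_\eps}g^E$. Their area is $|T|$, and the gradient of $\CW-\frac\lambda2\,\mathrm{area}$ equals $\gamma n_3$. Since $T$ is a Willmore surface, \eqref{conf} gives
\[
\CW(T_{t,\eps})=\CW(T)+J_{u_\eps}(t)+O(\eps^{2d}),\qquad
J_u(t)=\int_{T+te_3}H\partial_nu\dmu=\int_{T+te_3}\tr_T\nabla^2u\dmu .
\]
The $t$-derivative of the left side is $\gamma(\int n_3^2+o(1))$. Hence its critical points give surfaces of Willmore type.

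For (i), let $T$ be the sphere and $u=\frac1{10}z^5-\frac{63}{16}zr^4$. Then $\Delta u=2z^3-63zr^2$, and
\[
J_u(t)=2\int_{B_1(te_3)}\Delta u=\frac{16\pi}3(t^3-12t)
\]
has a strict local minimum at $t=2$. So there are solutions that converge to $\partial B_1(2e_3)$. The gradient of the cubic $\Delta u$ vanishes only at the origin, so $|\nabla\Sc|\ge c|x|^2$ near $0$. After multiplication by $\eps$, the enclosed regions lie in $\{|x|\ge\eps/2\}$. This proves (i).

For (ii), let $T$ be the torus and $u=z^3-zr^2+z^4$. Then $\nabla\Sc(0)=-8e_3$. The mean of $n_3^2$ over $T$ is $\frac12$, so $J_{z^2}=|T|$ and $J_{r^2}=3|T|$. Since $J_u'=J_{\partial_zu}$, the cubic part of $u$ contributes a constant. Therefore
\[
\CW(T_{t,\eps})=\text{const}(\eps)+6|T|\eps^4t^2+O(\eps^6).
\]
This function has a local minimum near $t=0$, which proves (ii).

\subsection{A thin neck}

Consider the equation
\begin{equation}\label{pert}
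\Delta H+H|\Ao|^2=\eta F(x,n,A).
\end{equation}
We assume that $F$ is smooth and rotationally invariant, and that $|F|\le C(1+|A|)$ for bounded $x$. It may depend smoothly on $\eta$ and on further parameters in a compact set.

Parametrize the profile of a surface of revolution by $r'=r\cos\theta$ and $z'=r\sin\theta$, with normal $n=\sin\theta\,e_r-\cos\theta\,e_3$. The principal curvatures are $\theta'/r$ and $\sin\theta/r$. With $\kappa=rH-2\sin\theta$, equation \eqref{pert} becomes
\[
\theta'=rH-\sin\theta,\qquad H''=\eta r^2F-\tfrac12\kappa^2H .
\]
Given $z_0$, put $j_1=H'$ and $j_2=(z-z_0)H'-\frac12Hr\kappa$. Differentiation gives
\begin{equation}\label{ode}
(r\kappa)'=r^2H',\qquad j_1'=\eta r^2F-\tfrac12\kappa^2H,\qquad j_2'=(z-z_0)j_1'-r\kappa H' .
\end{equation}

\begin{lemma}\label{lem:neck}
Let $(z_0,H_+,H_-)$ range in a compact set on which $H_\pm\ne0$ and $H_++H_->0$, and let $0\le\eta\le C\beta$. Let $\Gamma_\pm$ be the sphere through $z_0e_3$ with normal $\mp e_3$ there and with mean curvature $H_\pm$. Fix a sufficiently small $r_0>0$, and let $D_\pm$ be the component of $\Gamma_\pm\cap\{r\le r_0\}$ that contains $z_0e_3$.

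For small $\beta>0$ there is an embedded annulus of revolution that solves \eqref{pert}, has its boundary in $\{r=r_0\}$, and depends continuously on the data. As $\beta\to0$, its mean curvature stays bounded, and its two halves converge to $D_\pm$ in Hausdorff distance, in area, and smoothly away from the axis. On the respective boundary circles,
\begin{equation}\label{neckflux}
\pm2\pi j_1=2\pi\beta+\eta\int_{D_\pm}F\dmu+o(\beta),\qquad
\pm2\pi j_2=\eta\int_{D_\pm}(z-z_0)F\dmu+o(\beta).
\end{equation}
All of this is uniform in the data.
\end{lemma}

\begin{proof}
Put $\tau=\frac12(H_++H_-)$, $\alpha=\frac12(H_+-H_-)$, $\delta=e^{-\tau/\beta}$ and $s_0=\beta^{-1/2}$. At $s=0$ prescribe
\[
(r,z,\theta,H,H')=(\delta,z_0,\tfrac\pi2,-\beta,\alpha).
\]
On $[-s_0,s_0]$ we have $r\le\delta e^{s_0}$. Compare the system for $(\theta,H,H')$ with the one obtained by setting $r=0$. By Gronwall's inequality, up to errors $\delta e^{Cs_0}\le\sqrt\delta$ in $C^1$,
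\begin{equation}\label{catenoid}
\cos\theta=\tanh s,\qquad\sin\theta=\sech s,\qquad H=\alpha\tanh s+\beta(s\tanh s-1).
\end{equation}
Thus $r=(1+o(1))\delta\cosh s$ on this interval. At $s_0$ we have $\theta=o(1)$, $H=\alpha+o(1)$, $|r\kappa|\le3\delta$, $j_1=\beta+o(\beta)$ and $j_2=o(\beta)$.

Continue the solution for $s\ge s_0$ as long as $r\le r_0$, $|\theta|\le\pi/3$ and $0\le H'\le2\beta$. On this interval $r'\ge r/2$. So its length is at most $2\tau/\beta$, and $|H|\le C$. The first equation in \eqref{ode} gives $|r\kappa|\le3\delta+2\beta r^2$. Therefore
\[
|\sin\theta|\le C(r+\delta/r),\qquad r^2|F|\le C(r^2+\delta),\qquad \int\kappa^2+|r\kappa H'|\,ds=o(\beta).
\]
The second equation now gives $|H'-\beta|\le C\beta r^2+o(\beta)$. For small $r_0$ and $\beta$, the conditions on $\theta$ and $H'$ thus remain strict, and the solution reaches $r=r_0$ transversally.

Since $\int_0^s(1-\cos\theta)\le C$, we have $s=\log(r/\delta)+O(1)$. Hence
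\[
H=\alpha+\beta s+o(1)=H_++\beta\log r+o(1).
\]
Away from the axis, $\kappa$ and $H'$ tend to zero. Also $|z-z_0|\le Cr^2+o(1)$, and the area up to radius $r$ is at most $Cr^2+o(1)$. This proves the convergence to $D_+$. Integrating \eqref{ode} from $s_0$, with $\mathrm d\mu=2\pi r^2ds$, gives \eqref{neckflux}. The half $s<0$ is treated by the reflection $(s,z-z_0,\theta)\mapsto(-s,z_0-z,\pi-\theta)$, which replaces $\alpha$ by $-\alpha$.

It remains to prove embeddedness. Both halves are graphs over $\delta<r\le r_0$. Let $W(r)$ be the sum of the values of $r\sin\theta$ on the two halves. By \eqref{catenoid}, $W>0$ as long as both parameters satisfy $|s|\le s_0$. Moreover $d(r\sin\theta)/dr=rH$, and $H>\pm\alpha$ for $\pm s\ge s_0/2$. So $W$ increases from there on and stays positive. This means that the upper graph has the larger slope for every $r$. Hence the two halves meet only at $r=\delta$.
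\end{proof}

\subsection{Part (iii)}

We join two internally tangent spheres by a neck. Related shapes occur under an isoperimetric constraint in \cite{KL2}. Let
\[
u=\tfrac9{256}r^4-\tfrac1{16}z^4,\qquad\text{so that}\qquad \Sc=3z^2-\tfrac94r^2+O(|x|^6).
\]
The origin is a non-degenerate critical point of $\Sc$. Put $\eta=\eps^4$, so that $u_\eps=\eta u$, and write the multiplier as $\eta\ell$. Since $\CU$ is conformally invariant, \eqref{EL} takes the form \eqref{pert}. Here $F$ is the Euclidean $L^2$-gradient of the first order functional $\eta^{-1}\CP$, which is smooth up to $\eta=0$. By \eqref{conf}, at $\eta=0$ the value of this functional on $\partial B_t(ce_3)$ is
\[
\Pi(c,t)=\frac4t\int_{B_t(ce_3)}\Delta u-4\pi\ell t^2=-4\pi t^2\Big(\ell+c^2-\frac{t^2}{10}\Big).
\]

For parameters $(\varrho,z_0,\ell,\phi)$ with $\varrho>1$ and $\phi>0$, apply Lemma~\ref{lem:neck} with $H_+=2$, $H_-=-2/\varrho$ and $\beta=\eta\phi$. Then $\Gamma_+$ has radius $1$ and the outer normal, while $\Gamma_-$ has radius $\varrho$ and the inner normal. Both have lowest point $z_0e_3$.

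We close each end by a cap. There is a unique round sphere tangent to the annulus along a given boundary circle. Take its part beyond that circle, which converges to $\Gamma_\pm\setminus D_\pm$. On this cap, the linearization of \eqref{pert} at $\eta=0$, with prescribed boundary and tangent planes, is invertible. Indeed, its quadratic form is a nonzero multiple of $\int|(\nabla^2w)^\circ|^2$. This vanishes only for affine $w$, and the boundary conditions then give $w=0$.

The implicit function theorem gives a solution of \eqref{pert} with the same boundary and tangent planes. It is $O(\eta)$-close to the cap in every $C^j$, continuous in the parameters, and rotationally symmetric by uniqueness. On it $|\kappa|+|H'|\le C\eta r$, and $j_1,j_2$ vanish at the pole. So \eqref{ode} gives the boundary values
\[
\pm2\pi(j_1,j_2)=-\eta\int_{\Gamma_\pm\setminus D_\pm}(1,z-z_0)F\dmu+o(\eta).
\]

Suppose that $j_1$ and $j_2$ do not jump across the two circles. Since $r,z,\theta$ are continuous, so are $H'$ and $H(rH-2\sin\theta)$. The last expression is strictly monotone in $H$ near $H=2\sin\theta/r\ne0$. Hence $H$ is continuous too, and the closed surface is a smooth solution.

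By \eqref{neckflux}, the four jumps, multiplied by $\pm2\pi/\eta$, converge locally uniformly in the parameters to
\[
2\pi\phi+\int_{\Gamma_\pm}F\dmu=2\pi\phi\pm\Pi_t,\qquad
\int_{\Gamma_\pm}(z-z_0)F\dmu=\pm t(\Pi_t+\Pi_c).
\]
The right sides are evaluated at $c=z_0+t$, with $t=1$ for $\Gamma_+$ and $t=\varrho$ for $\Gamma_-$. They vanish exactly when
\[
\ell+z_0^2+3z_0t+\tfrac95t^2=0\quad\text{for }t=1,\varrho,\qquad
\phi=-4(z_0+1)=4\varrho^2(z_0+\varrho).
\]
The first two equations determine $z_0=-\frac35(1+\varrho)$ and $\ell$, and the third determines $\phi$. The fourth then reads $(\varrho+1)(2\varrho-1)(\varrho-2)=0$. Thus
\[
(\varrho,z_0,\ell,\phi)=\big(2,-\tfrac95,\tfrac9{25},\tfrac{16}5\big)
\]
is a non-degenerate zero, and it has $\phi>0$. By Brouwer degree, for all small $\eta$ the jumps vanish at parameters that tend to this point.

The resulting spheres are embedded, because the neck is embedded and $\Gamma_+$ and $\Gamma_-$ meet only at $z_0e_3$. They converge to $\partial B_1(-\frac45e_3)\cup\partial B_2(\frac15e_3)$, and their energy tends to $8\pi$. They avoid $B_{1/10}(0)$, and a horizontal ray from the origin crosses them exactly twice. So this ball lies outside the enclosed region. After multiplication by $\eps$, we get $|\nabla\Sc|\ge c|x|\ge c\eps/10$ on the enclosed region. This proves (iii).

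\subsection{Part (iv)}

Place spheres of radius $\sin(\pi/N)$ at all but one of the vertices of a regular $N$-gon inscribed in the unit circle. They form a chain of externally tangent spheres of total area $O(1/N)$. At each point of contact insert the neck from Lemma~\ref{lem:neck} with $\eta=0$. Join it to the two spheres by interpolating the graphs over $r_0/2\le r\le r_0$.

This gives an embedded sphere $\Sigma$. The function $\Delta H+H|\Ao|^2$ is supported in the interpolation annuli, where $H>0$, and it tends to zero smoothly as $\beta\to0$. Choose a function $\tilde u$, supported in a thin neighborhood of these annuli, such that on $\Sigma$
\[
\tilde u=\partial_n\tilde u=0,\qquad 2H\,\partial_n^2\tilde u=\Delta H+H|\Ao|^2 .
\]
Using the squared distance to $\Sigma$ and a fixed cutoff, we can arrange that $\tilde u\to0$ smoothly as $\beta\to0$. By \eqref{conf}, the first variation of $\CW$ in the metric $e^{2\tilde u}g^E$, in the direction $\varphi n$, is
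\[
\int_\Sigma\varphi\big(-\tfrac12(\Delta H+H|\Ao|^2)+H\partial_n^2\tilde u\big)\dmu=0 .
\]
So $\Sigma$ solves \eqref{EL} with $\lambda=0$.

Fix $w\in C_c^\infty(B_{1/2}(0))$ with $w=x_1^3$ on $B_{1/4}(0)$. For large $N$, replacing $\tilde u$ by $\tilde u+tw$ does not change the metric near $\Sigma$. For small $t>0$ it gives $|\nabla\Sc|\ge t$ on $B_{1/4}(0)$.

For each large $k$, scale such a configuration by $4^{-k}$ and center it at $2^{-k}e_1$. Choose first $t_k>0$ small, then $N_k\ge k/t_k$, and then $\beta_k$ small, so that the scaled function $\tilde u+t_kw$ has $C^k$ norm at most $2^{-k}$. These functions have disjoint supports, and their sum $u$ lies in $C_c^\infty(\R^3)$. The scaled spheres $\Sigma_k$ are of Willmore type for $e^{2u}g^E$, and their energy tends to infinity.

Viewed at the scale of the $k$-th configuration, the metric tends uniformly to $g^E$, and the normalized area measure tends to the uniform measure on the unit circle. So for large $k$ the center of mass $p_k$ lies in the scaled copy of $B_{1/4}(0)$. Hence
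\[
|\nabla\Sc(p_k)|/|\Sigma_k|\ge c\,t_kN_k\to\infty .
\]
This proves (iv) and completes the proof of Theorem~\ref{thm:examples}. \qed

\begin{thebibliography}{99}
\small
\bibitem{Be} Y.~Bernard, Noether's theorem and the Willmore functional, \emph{Adv. Calc. Var.} 9 (2016).
\bibitem{Br} R.~Bryant, A duality theorem for Willmore surfaces, \emph{J. Differential Geom.} 20 (1984).
\bibitem{Hu} C.-K.~Huang, Asymptotic analysis of embedded Willmore spheres in 3-dimensional manifolds, arXiv:1710.08732.
\bibitem{IMMtori} N.~Ikoma, A.~Malchiodi, A.~Mondino, Embedded area-constrained Willmore tori of small area in Riemannian three-manifolds I: minimization, arXiv:1411.4396.
\bibitem{IMM} N.~Ikoma, A.~Malchiodi, A.~Mondino, Foliation by area-constrained Willmore spheres near a non-degenerate critical point of the scalar curvature, arXiv:1806.00390.
\bibitem{KL} E.~Kuwert, Y.~Li, $W^{2,2}$-conformal immersions of a closed Riemann surface into $\R^n$, \emph{Comm. Anal. Geom.} 20 (2012), arXiv:1007.3967.
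\bibitem{KL2} E.~Kuwert, Y.~Li, Asymptotics of Willmore minimizers with prescribed small isoperimetric ratio, arXiv:1704.04935.
\bibitem{KS} E.~Kuwert, R.~Sch\"atzle, Removability of point singularities of Willmore surfaces, \emph{Ann. of Math.} 160 (2004).
\bibitem{LM10} T.~Lamm, J.~Metzger, Small surfaces of Willmore type in Riemannian manifolds, \emph{Int. Math. Res. Not.} (2010), arXiv:0909.0590.
\bibitem{LM13} T.~Lamm, J.~Metzger, Minimizers of the Willmore functional with a small area constraint, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30 (2013), arXiv:1201.1887.
\bibitem{LMS} T.~Lamm, J.~Metzger, F.~Schulze, Local foliation of manifolds by surfaces of Willmore type, \emph{Ann. Inst. Fourier} 70 (2020).
\bibitem{LaMo} P.~Laurain, A.~Mondino, Concentration of small Willmore spheres in Riemannian 3-manifolds, \emph{Anal. PDE} 7 (2014), arXiv:1310.7082.
\bibitem{LY} Y.~Li, H.~Yin, 3-circle theorem for Willmore surface I, arXiv:2406.02828.
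\bibitem{Me} J.~Metzger, Refined position estimates for surfaces of Willmore type in Riemannian manifolds, arXiv:1908.11577.
\bibitem{MT} A.~Mondino, A.~Templeton-Browne, Some rigidity results for the Hawking mass and a lower bound for the Bartnik capacity, arXiv:2107.08110.
\bibitem{MS} S.~M\"uller, V.~\v Sver\'ak, On surfaces of finite total curvature, \emph{J. Differential Geom.} 42 (1995).
\bibitem{Ri08} T.~Rivi\`ere, Analysis aspects of Willmore surfaces, \emph{Invent. Math.} 174 (2008).
\bibitem{Ri14} T.~Rivi\`ere, Variational principles for immersed surfaces with $L^2$-bounded second fundamental form, \emph{J. Reine Angew. Math.} 695 (2014), arXiv:1007.2997.
\bibitem{Si} L.~Simon, Existence of surfaces minimizing the Willmore functional, \emph{Comm. Anal. Geom.} 1 (1993).
\bibitem{We} J.~Weiner, On a problem of Chen, Willmore, et al., \emph{Indiana Univ. Math. J.} 27 (1978).
\bibitem{Ye} R.~Ye, Foliation by constant mean curvature spheres, \emph{Pacific J. Math.} 147 (1991).
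\end{thebibliography}

\end{document}
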